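# Exact Expansions for Simple Blow-ups of the Scalar Curvature Equation on $S^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leung obtained a second order estimate near a simple blow-up point of the conformal scalar curvature equation on $S^n$, $n\ge4$. It assumes restrictions on the flatness of the curvature function, on the drift of the maximum points, and on an iterated Laplacian. We remove these restrictions and replace the estimate by an identity. On a ball of fixed radius, the solution is the sum of a bubble, a harmonic function and a convergent series in the blow-up scale. The series is given by a fixed recursion, and its remainders have weighted pointwise bounds at every order. As an application, we find a necessary and sufficient condition for given scales and centers to be those of a simple blow-up in a ball.

## §1. Introduction

This article describes, to all orders, a simple blow-up of the equation

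$$\Delta_{S^n}u-\tfrac{n(n-2)}4\,u+\tfrac{n-2}{4(n-1)}\,\mathcal K\,u^{p}=0,\qquad p=\tfrac{n+2}{n-2},\quad n\ge4. \tag{1.1}$$

Put $a=(n-2)/2$. In stereographic coordinates $y$ from the north pole, the functions $v=(2/(1+|y|^2))^a\,u$ and $K=\mathcal K/(4n(n-1))$ satisfy

$$\Delta v+n(n-2)\,K\,v^p=0. \tag{1.2}$$

### §1a. Simple blow-up

By [CGS], the positive entire solutions of (1.2) with $K\equiv1$ are exactly the bubbles

$$A_{\lambda,\xi}(y)=\Big(\frac{\lambda}{\lambda^2+|y-\xi|^2}\Big)^{a}.\qquad\text{We write } U=A_{1,0}. \tag{1.3}$$

Let $\xi_i\to0$, and let $v_i>0$ solve (1.2) with $K=K_i$ in $B(\xi_i,\rho_0)$. We call $\{v_i\}$ a *simple blow-up with parameters* $(\lambda_i,\xi_i)$ if

$$\nabla v_i(\xi_i)=0,\qquad \lambda_i:=K_i(\xi_i)^{-1/2}v_i(\xi_i)^{-1/a}\to0,\qquad v_i\le C A_{\lambda_i,\xi_i}\ \text{ in } B(\xi_i,\rho_0). \tag{1.4}$$

An isolated simple blow-up point in Schoen's sense satisfies (1.4), with $\xi_i$ the local maximum points. See [Li1, Propositions 2.1 and 2.3] and [Le, Proposition 2.24]. We study the normalization

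$$V_i(Y)=\frac{v_i(\xi_i+\lambda_iY)}{v_i(\xi_i)}. \tag{1.5}$$

### §1b. Description of the main result

Our only assumption on the curvature functions is the following.

**(1.6)** On $B(\xi_i,\rho_0)$, the $K_i$ have a uniform positive lower bound. Either they are bounded in $C^N$ for an integer $N\ge n$, or they are uniformly analytic: $|D^\alpha K_i|\le C^{|\alpha|+1}\alpha!$ for all $\alpha$. In the second case we put $N=\infty$.

We often drop the index $i$. The expansion is built from two sets of data.

**I) The Taylor terms of $K_i$ at the moving center.** Put $\kappa(x)=K_i(\xi_i+x)/K_i(\xi_i)$. For $k<N$, let $\kappa_k$ be its homogeneous Taylor term of degree $k$ at $0$. If $N<\infty$, let $\kappa_N$ be the rescaled Taylor remainder (§3c), and let $\kappa_k=0$ for $k>N$. For small $\lambda|Y|$ we then have

$$\kappa(\lambda Y)=1+\lambda\kappa_1(Y)+\sum_{k\ge2}\lambda^k\kappa_k(Y). \tag{1.7}$$

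**II) A harmonic function** $h=\sum_{j\ge0}H_j$, with $H_j$ homogeneous of degree $j$. It records the influence of the solution outside the ball.

From these data, the recursion (4.12) produces functions $\phi_k$ on $\mathbb R^n$ and elements $\gamma_k$ of the space

$$E=\{\,c|Y|^2+b\cdot Y:\ c\in\mathbb R,\ b\in\mathbb R^n\,\}.$$

Write $\langle Y\rangle=\max(1,|Y|)$ and $\Lambda(Y)=1+\log\langle Y\rangle$.

**Main Theorem 1.8.** *Let $n\ge4$, and assume (1.4) and (1.6). For every sufficiently small $\rho>0$ and all $i\gg1$, there is a harmonic function $h_i$ on $B(0,\rho)$, continuous up to the boundary and bounded independently of $i$, with the following properties.*

*(i) For $|Y|\le\rho/\lambda_i$,*

$$V_i(Y)=U(Y)+\lambda_i^{n-2}h_i(\lambda_iY)+U(Y)\sum_{k\ge2}\lambda_i^k\,\phi_k(Y). \tag{1.9}$$

*The series converges absolutely and uniformly. For every integer $M\ge2$,*

$$U(Y)\sum_{k\ge M}\lambda_i^k|\phi_k(Y)|\le C(n)\,(\lambda_i/\rho)^M\,\langle Y\rangle^{M-n}\Lambda(Y). \tag{1.10}$$

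*(ii) The following balance formula holds in $E$:*

$$\lambda_i\kappa_1=\sum_{k\ge2}\lambda_i^k\gamma_k,\qquad\text{where}\quad \sum_{k\ge2}\rho^k|\gamma_k|\le C(n). \tag{1.11}$$

*(iii) For $k<N$, both $\phi_k$ and $\gamma_k$ are universal polynomials in the coefficients of $\kappa_2,\dots,\kappa_k$ and $H_0,\dots,H_{k+2-n}$. They are homogeneous of degree $k$ when $\kappa_m$ has weight $m$ and $H_j$ has weight $n-2+j$. The coefficients of these polynomials are functions of $Y$ that depend only on $n$ and $k$.*

*(iv) On $|x|=\rho$,*

$$h_i(x)=\lambda_i^{2-n}V_i(x/\lambda_i)-|x|^{2-n}+O(\lambda_i^2|\log\lambda_i|). \tag{1.12}$$

For analytic $K$, every term of (1.9) is thus given by a universal formula. For smooth $K$, any prescribed number of terms is.

If all blow-up points on the sphere are simple, $h_i$ can be made explicit.

**Corollary 1.13.** *Let $u_i>0$ solve (1.1), with $0<\mathcal K\in C^n(S^n)$. Suppose that the blow-up set consists of finitely many simple blow-up points, none at the north pole. Let their parameters be $(\lambda_i^q,\xi_i^q)$, $0\le q\le m$, with $(\lambda_i^0,\xi_i^0)=(\lambda_i,\xi_i)$. Put $A_i^q=K(\xi_i^q)^{-a/2}A_{\lambda_i^q,\xi_i^q}$. Then, uniformly in $B(\xi_i,\rho)$,*

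$$v_i=\sum_{q=0}^mA_i^q+A_i^0\sum_{k=2}^{n-1}\lambda_i^k\,\phi_k\Big(\frac{y-\xi_i}{\lambda_i}\Big)+O\big(\lambda_i^{\frac{n+2}2}|\log\lambda_i|\big). \tag{1.14}$$

*Here the $\phi_k$ are computed with the harmonic function*

$$h_i^*(x)=\sum_{q=1}^m\Big(\frac{\lambda_i^q}{\lambda_i}\Big)^{a}\Big(\frac{K(\xi_i)}{K(\xi_i^q)}\Big)^{a/2}|x+\xi_i-\xi_i^q|^{2-n}. \tag{1.15}$$

### §1c. Earlier work and the condition $\Delta^{\lfloor\ell/2\rfloor}P_\ell\equiv0$

Estimates for the difference between a solution of (1.2) and a bubble were obtained by Chen and Lin [CL] and by Zhang [Z]. For the Yamabe equation, correction terms were introduced in [LZ], [Ma] and [KMS].

The closest result, and the sharpest expansion for (1.2) known to us, is Leung's [Le, Main Theorem 1.14]. It concerns solutions on $S^n$ with finitely many blow-up points, for a fixed $C^{n+4}$ function $K=1+P_\ell+O(|y|^{\ell+1})$, where $P_\ell$ is homogeneous of degree $\ell$. It assumes that

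- $2\le\ell\le n-2$;
- $|\xi_i|=o(\lambda_i)$;
- $\Delta^{\lfloor\ell/2\rfloor}P_\ell\equiv0$ if $\ell$ is odd, or if $\ell=n-2$ is even and there are several blow-up points.

Its conclusion, for an explicit polynomial $\Gamma$, is

$$V_i=U+\lambda_i^\ell\,\Gamma(Y)(1+|Y|^2)^{-n/2}+(\text{harmonic term})+o(\lambda_i^\ell). \tag{1.16}$$

Main Theorem 1.8 needs none of these assumptions. The error in (1.16) is at best $o(\lambda_i^{n-2})$. Already with $M=n$, the error in (1.10) is $O(\lambda_i^n|\log\lambda_i|)$ on the whole ball. On bounded sets of $Y$ it is $O(\lambda_i^M)$ for every $M$.

We recover (1.16) in §7b. There we also show that the third assumption follows from the others when $\ell$ is odd. When $\ell=n-2$ and there are several blow-up points, all simple, it is incompatible with them. Two-point blow-up at this flatness order does occur when the curvature functions vary [Li2], [LNW], which is one reason to let $K_i$ depend on $i$.

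### §1d. Key features of the proof

We regard $\nabla K(\xi_i)$ and $\Delta K(\xi_i)$ as unknowns. This places the multipliers of the usual Lyapunov–Schmidt reduction in $E$, and makes the linearized equation solvable at every order.

The main step is Proposition 4.1. It inverts the linearized operator on functions of growth order $k$, with a bound *independent of $k$*. The norms involved are multiplicative, so the whole series converges. We then choose $h_i$ so that the series and $V_i$ agree on the boundary. A second order blow-up argument shows that they agree everywhere.

Several tools are borrowed. The blow-up argument in §6 follows [CL], [KMS] and [Le]. Inversion by spherical harmonics and the matching of harmonic boundary data are familiar from gluing constructions such as [MP]. The norm in §2a is that of the Fourier algebra [E]. For expansions to arbitrary order in the different setting of isolated singularities, see [HLL].

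### §1e. Applications: the flexibility of a simple blow-up

Fix a positive function $K\in C^n$ near $0$. For $2\le k\le n-1$, let $\gamma_k^0=c_k(\xi)|Y|^2+b_k(\xi)\cdot Y$ be the value of $\gamma_k$ at the center $\xi$ when $h=0$. Then $c_k=0$ for odd $k$, and $b_k=0$ for even $k$. The first coefficients are

$$c_2=-\frac{\Delta K}{2nK},\qquad b_3=-\frac{\nabla\Delta K}{2(n-2)K},\qquad c_4=-\frac1{4n}\Big[\frac{\Delta^2K}{(n-4)K}+\frac{|\mathring D^2K|^2}{K^2}\Big]. \tag{1.17}$$

Here $\mathring D^2K$ is the trace-free Hessian, and $n\ge5$ in the last formula. Define

$$\mathcal B_0(\lambda,\xi)=\sum_{2\le k\le n-3}\lambda^kc_k(\xi),\qquad \mathcal B_1(\lambda,\xi)=\frac{\nabla K(\xi)}{K(\xi)}-\sum_{2\le k\le n-2}\lambda^{k-1}b_k(\xi). \tag{1.18}$$

The leading terms of these expressions are known; see [Li1], [Li2] and [MM]. The next theorem says that (1.18) contains every local obstruction.

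**Theorem 1.19.** *Let $\lambda_i\to0^+$ and $\xi_i\to0$. Equation (1.2) has a simple blow-up with parameters $(\lambda_i,\xi_i)$, defined for $i\gg1$ on balls of some fixed radius, if and only if*

$$|\mathcal B_0(\lambda_i,\xi_i)|+|\mathcal B_1(\lambda_i,\xi_i)|=O(\lambda_i^{n-2}). \tag{1.20}$$

The necessity applies in particular to solutions on $S^n$. The sufficiency is local: we do not claim that the solutions extend to the sphere.

For example, when $n=4$, condition (1.20) reads $|\nabla K(\xi_i)|=O(\lambda_i^2)$. For $K=1+y_1^2+y_2^2+y_3^2+y_4^4$ it allows $\xi_i=\lambda_i^{2/3}e_4$. So $|\xi_i|/\lambda_i\to\infty$ can occur.

**Corollary 1.21.** *Let $K>0$ be smooth, with a nondegenerate critical point at $0$. There are numbers $I_q$, $1\le q\le\lfloor(n-3)/2\rfloor$, such that (1.2) has a simple blow-up at $0$ in some ball if and only if all $I_q$ vanish. Each $I_q$ is a nonzero multiple of $\Delta^qK(0)/K(0)$ plus a function of the derivatives of $K$ at $0$ of order less than $2q$.*

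*For $n\ge5$ the first condition is $\Delta K(0)=0$. For $n\ge7$, given the first, the second is*

$$\frac{\Delta^2K}{n-4}+\frac{|D^2K|^2}{K}-\frac{\big\langle(D^2K)^{-1}\nabla\Delta K,\ \nabla\Delta K\big\rangle}{n-2}=0\quad\text{at }0. \tag{1.22}$$

### §1f. Conventions

Constants $C$ never depend on $i$. In §4 they depend only on $n$. We put

$$r=|Y|,\qquad s=(1+r^2)^{-1},\qquad z=2s-1,$$

and write $U(r)$, $\langle r\rangle$, $\Lambda(r)$ for the corresponding radial functions.

## §2. Simple blow-up

### §2a. A norm on the unit sphere

Give $S^{n-1}$ its invariant probability measure. Let $\mathcal H_j$ be the space of spherical harmonics of degree $j$, and $d_j$ its dimension. Let $f^{(j)}$ be the component of $f$ in $\mathcal H_j$, called its *mode* $j$. Put

$$|f|_*=\sum_{j\ge0}\sqrt{d_j}\,\|f^{(j)}\|_{L^2}. \tag{2.1}$$

The functions with $|f|_*<\infty$ form a Banach space $\mathfrak A$. For a polynomial, $|\cdot|_*$ refers to its restriction to $S^{n-1}$. On $E$ we use the norm $|\gamma|=|\gamma|_*$.

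**Lemma 2.2.** *We have $\sup|f|\le|f|_*\le C(n)\|f\|_{C^n}$ and $|fg|_*\le|f|_*|g|_*$.*

*Proof.* An orthonormal basis $\{e_u\}$ of $\mathcal H_j$ satisfies $\sum e_u^2\equiv d_j$. This gives the first inequality. The second follows from the Cauchy–Schwarz inequality and $d_j\le C(1+j)^{n-2}$.

For the product, we may take $f\in\mathcal H_j$ and $g\in\mathcal H_l$. Let $\pi_q:\mathcal H_j\otimes\mathcal H_l\to\mathcal H_q$ be multiplication followed by projection. These maps commute with $O(n)$. By Schur's lemma, $\pi_q\pi_q^*=t_q\,\mathrm{Id}$ with $t_q\ge0$, and $\pi_q\pi_{q'}^*=0$ for $q\ne q'$. Bessel's inequality gives

$$\sum_{t_q>0}t_q^{-1}\|(fg)^{(q)}\|_2^2\le\|f\|_2^2\|g\|_2^2.$$

Moreover, $\sum t_qd_q$ is the squared Hilbert–Schmidt norm of multiplication, which equals $d_jd_l$. By Cauchy–Schwarz, $|fg|_*\le\sqrt{d_jd_l}\,\|f\|_2\|g\|_2$. ∎

### §2b. First order approximation

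By (1.4) and (1.5), for $|Y|<\rho_0/\lambda_i$,

$$\Delta V_i+n(n-2)\kappa(\lambda_iY)V_i^p=0,\qquad V_i(0)=1,\qquad\nabla V_i(0)=0,\qquad V_i\le CU. \tag{2.3}$$

**Lemma 2.4.** *We have $V_i\to U$ in $C^2_{\rm loc}(\mathbb R^n)$. For $0<\rho\le\rho_0/4$ and $\theta\in S^{n-1}$, put*

$$\psi_{i,\rho}(\theta)=\frac{V_i(\rho\theta/\lambda_i)}{U(\rho/\lambda_i)}-1.$$

*Then $\limsup_i|\psi_{i,\rho}|_*\le C\rho^{n-2}$, with $C$ independent of $\rho$.*

*Proof.* By elliptic estimates, every subsequence of $V_i$ has a further subsequence converging to an entire solution with $K\equiv1$. The limit is positive and has value $1$ and gradient $0$ at the origin. By [CGS] it is $U$.

Put $\tilde v_i(x)=\lambda_i^{2-n}V_i(x/\lambda_i)$. Then $\tilde v_i\le C|x|^{2-n}$, and

$$-\Delta\tilde v_i=n(n-2)\lambda_i^{-n}\kappa(x)V_i(x/\lambda_i)^p=n(n-2)\lambda_i^2\,\kappa\,\tilde v_i^{\,p}.$$

By dominated convergence, the middle expression tends to $(n-2)|S^{n-1}|\delta_0$. Hence every subsequential limit of $\tilde v_i$ has the form $|x|^{2-n}+h_\infty$, with $h_\infty$ harmonic in $B(0,\rho_0)$.

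The bound on $\tilde v_i$ and the maximum principle bound $h_\infty$ on $B(0,\rho_0/2)$. They therefore bound it in $C^n(B(0,\rho_0/4))$, uniformly over all limits. The limit of $\tilde v_i$ is positive, so Schauder estimates give $C^n$ convergence away from $0$. Along the subsequence, $\psi_{i,\rho}\to\rho^{n-2}h_\infty(\rho\,\cdot)$ in $C^n(S^{n-1})$. Now apply Lemma 2.2. ∎

## §3. The difference between the normalization and the bubble

### §3a. The equation for the relative difference

Define

$$\mathcal Lw=\frac{\Delta(Uw)}{n(n-2)U^p}+pw,\qquad\mathcal N(f,w)=(1+f)(1+w)^p-1-f-pw. \tag{3.1}$$

Since $\Delta U=-n(n-2)U^p$, the function $W=U(1+w)$ satisfies

$$\Delta W+n(n-2)(1+f)W^p=0\quad\Longleftrightarrow\quad\mathcal Lw+f+\mathcal N(f,w)=0. \tag{3.2}$$

For harmonic $H$ we have $\mathcal L(H/U)=pH/U$. A direct computation also gives the operator used in [KMS] and [Le]:

$$n(n-2)\,\mathcal L(s\Gamma)=(1+r^2)\Delta\Gamma-2n\,Y\cdot\nabla\Gamma+2n\Gamma. \tag{3.3}$$

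In particular, $\mathcal L$ annihilates $z$ and $sY_1,\dots,sY_n$.

### §3b. Weighted norms

For a continuous function $f$ on $\mathbb R^n$ and $k\ge2$, put

$$\|f\|_k=\sup_{r\ge0}\frac{|f(r\,\cdot)|_*}{\langle r\rangle^k},\qquad[f]_k=\sup_{r\ge0}\frac{|f(r\,\cdot)|_*}{\langle r\rangle^{k-2}\Lambda(r)}. \tag{3.4}$$

Let $X_k$ be the Banach space defined by $\|\cdot\|_k$. We have

- $\|f\|_k\le[f]_k$;
- $\|fg\|_{k+l}\le\|f\|_k\|g\|_l$;
- $\|\gamma\|_k=|\gamma|$ for $\gamma\in E$.

### §3c. The Taylor terms

Suppose $N<\infty$. Let $\mathcal R=\kappa-1-\sum_{1\le k<N}\kappa_k$. Fix a radial cut-off function $\chi$, supported in $B(0,\rho_0)$ and equal to $1$ on $B(0,\rho_0/2)$. Define

$$\kappa_N(Y)=\lambda^{-N}(\chi\mathcal R)(\lambda Y).$$

Since $|D^\alpha\mathcal R(x)|\le C|x|^{N-|\alpha|}$ for $|\alpha|\le n$, Lemma 2.2 gives $\|\kappa_N\|_N\le C$.

For $k<N$, the product inequality gives $\|Y^\alpha\|_k\le C(n)^k$ when $|\alpha|=k$. So in both cases of (1.6),

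$$\|\kappa_k\|_k\le C^k\qquad(k\ge2), \tag{3.5}$$

and (1.7) holds when $\lambda|Y|$ is less than a fixed constant.

## §4. Cancellation at every order

### §4a. The linear equation

**Proposition 4.1.** *Let $k\ge2$ and $f\in X_k$. Let $H$ be a homogeneous harmonic polynomial of degree $k+2-n$, with $H=0$ if $k<n-2$. There is exactly one pair $(w,\gamma)\in C^1(\mathbb R^n)\times E$ with the following properties, where $\phi=w-H/U$.*

*(a) $\mathcal Lw+\gamma+f=0$ weakly, $w(0)=0$ and $\nabla w(0)=0$.*

*(b) $\phi=O(\langle Y\rangle^{k-2}\Lambda(Y))$.*

*(c) For each $j\le k-n$: if $j\le1$ then $\gamma^{(j)}=0$, and if $j\ge2$ then $\phi^{(j)}=0$ on $|Y|=1$.*

*The map $S_k(f,H)=(w,\gamma)$ is linear, and*

$$\|w\|_k+[\phi]_k+|\gamma|\le C_0\,(\|f\|_k+|H|_*), \tag{4.2}$$

*where $C_0$ depends only on $n$.*

*Proof.* We may assume $\|f\|_k+|H|_*\le1$. Put $F=f+pH/U$, so that $\|F\|_k\le C$. We must solve $\mathcal L\phi+\gamma+F=0$.

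**Step 1. Separation of variables.** Put

$$t=\log r,\qquad\omega=r^aU=(2\cosh t)^{-a},\qquad\nu_j=a+j,\qquad\mu=k-a-2.$$

Note that $\mu\ge-a$ and $\nu_j-\mu=j-(k-n)$. The $\mathcal H_j$-valued function $y_j(t)=\omega\,\phi^{(j)}$ must satisfy

$$y_j''-\nu_j^2y_j+\frac{n(n+2)}{4\cosh^2t}\,y_j=g_j:=-\frac{n(n-2)\,\omega}{4\cosh^2t}\,(F+\gamma)^{(j)}. \tag{4.3}$$

We will choose $\gamma$ with $|\gamma|\le C$. It affects only the modes $j\le1$. Then

$$\sum_j|g_j(t)|_*\le CG(t),\qquad G(t)=\begin{cases}e^{(a+2)t},&t\le0,\\ e^{\mu t},&t\ge0.\end{cases} \tag{4.4}$$

The bound $[\phi]_k\le C$ is equivalent to

$$\sum_j|y_j(t)|_*\le C\tilde G(t),\qquad\tilde G(t)=\begin{cases}e^{at},&t\le0,\\(1+t)e^{\mu t},&t\ge0.\end{cases} \tag{4.5}$$

**Step 2. The modes $j\ge2$.** Write $\nu=\nu_j$. The homogeneous equation has the solutions $y^+(t)=e^{\nu t}m(t)$ and $y^-(t)=y^+(-t)$, where

$$m(t)={}_2F_1\Big(-\frac n2,\ \frac n2+1;\ 1+\nu;\ x\Big),\qquad x=\frac{e^{2t}}{1+e^{2t}}.$$

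Euler's transformation gives

$$m=(1-x)^\nu\,{}_2F_1\big(1+\nu+\tfrac n2,\ j-1;\ 1+\nu;\ x\big)>0.$$

The equation then gives $(e^{2\nu t}m')'<0$, so $m$ decreases from $m(-\infty)=1$. By Gauss's formula, with $\mathsf\Gamma$ the gamma function,

$$m(+\infty)=\frac{\mathsf\Gamma(1+\nu)\,\mathsf\Gamma(\nu)}{\mathsf\Gamma(1+\nu+\frac n2)\,\mathsf\Gamma(\nu-\frac n2)}.$$

This number is positive and tends to $1$ as $j\to\infty$. Hence $C^{-1}\le m\le1$, uniformly in $j\ge2$. The Wronskian $\mathsf w=(y^+)'y^--y^+(y^-)'$ equals $2\nu\,m(+\infty)$, and so $\mathsf w\ge C^{-1}$. Define

$$y_j(t)=-\frac1{\mathsf w}\Big[y^-(t)\int_{-\infty}^ty^+g_j+y^+(t)\int_t^{T}y^-g_j\Big]+B_j\,y^+(t). \tag{4.6}$$

*If $j>k-n$,* take $T=+\infty$ and $B_j=0$. All these modes satisfy $\nu_j\ge\nu_*:=\max(a+2,\mu+1)$. Their contribution to (4.5) is therefore at most

$$C\int_{\mathbb R}e^{-\nu_*|t-\tau|}G(\tau)\,d\tau.$$

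Split the integral at $\tau=0$ and $\tau=t$. Since $\nu_*\ge a+2$ and $\nu_*-|\mu|\ge1$, it is at most $Ce^{at}$ for $t\le0$, and at most $Ce^{\mu t}$ for $t\ge0$.

*If $j\le k-n$,* take $T=0$ and $B_j=\mathsf w^{-1}\int_{-\infty}^0y^+g_j$. Then $y_j(0)=0$ and $\sum|B_j|_*\le C$. These modes satisfy $a+2\le\nu_j\le\mu$. Put $\nu'=a+2$ when $t\le0$, and $\nu'=\mu$ when $t>0$. Their contribution is at most

$$C\Big[\int_{-\infty}^te^{-(a+2)(t-\tau)}G(\tau)\,d\tau+\Big|\int_0^te^{\nu'(t-\tau)}G(\tau)\,d\tau\Big|+e^{\nu't}\Big]\le C\tilde G(t).$$

For $t>0$ the middle term equals $te^{\mu t}$. This is the source of the logarithm in (1.10).

**Step 3. The modes $j=0,1$.** The homogeneous equation has the solutions $\zeta_0=\omega z$ and $\zeta_1=\omega rs$. For large $|t|$, $|\zeta_j|$ is comparable to $e^{-\nu_j|t|}$. Fix a second solution $\eta_j$ with $\zeta_j\eta_j'-\zeta_j'\eta_j=1$. For large $|t|$, $|\eta_j|$ is comparable to $e^{\nu_j|t|}$. Define

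$$y_j(t)=\eta_j(t)\int_{-\infty}^t\zeta_jg_j-\zeta_j(t)\int_{-\infty}^t\eta_jg_j. \tag{4.7}$$

If $j\le k-n$, put $\gamma^{(j)}=0$. If $j>k-n$, choose $\gamma^{(j)}$ so that $\int_{\mathbb R}\zeta_jg_j=0$. This means

$$\int_{\mathbb R^n}(F+\gamma)\,Z\,U^{p+1}\,dY=0, \tag{4.8}$$

with $Z=z$ for $j=0$, and $Z=sY_1,\dots,sY_n$ for $j=1$.

To see that this choice is possible, note that the inversion $Y\mapsto Y/|Y|^2$ preserves $U^{p+1}dY$ and changes the sign of $z$. Hence

$$\int z\,r^2\,U^{p+1}<0,\qquad\int z\,U^p<0. \tag{4.9}$$

Also $\int sY_1^2U^{p+1}>0$. So (4.8) determines $\gamma^{(j)}$. Since $\mu-\nu_j\le-1$, we have $\int|\zeta_j|G\le C$, and therefore $|\gamma|\le C$.

For $t\le0$, (4.7) gives $|y_j|_*\le Ce^{(a+2)t}$. That is, $\phi^{(j)}=O(r^2)$.

For $t\ge0$, the second term of (4.7) is at most $C\tilde G$, because $\nu_j+\mu\ge0$. If $\nu_j\le\mu$, the first term is at most

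$$Ce^{\nu_jt}\Big(1+\int_0^te^{(\mu-\nu_j)\tau}d\tau\Big)\le C\tilde G(t).$$

If $\nu_j\ge\mu+1$, replace $\int_{-\infty}^t$ by $-\int_t^\infty$ in the first term. It is then at most $Ce^{\mu t}$. This proves (4.5).

**Step 4. Summation.** By (4.5) and dominated convergence, $\phi=\sum\phi^{(j)}$ is locally bounded and solves the equation weakly away from $0$. The singularity at $0$ is removable, and $\phi\in C^1$ by elliptic regularity. The values $\phi(0)$ and $\nabla\phi(0)$ are determined by modes $0$ and $1$, so they vanish.

If $k=n-2$, subtract $Hz$ from $\phi$. If $k=n-1$, subtract $Hs$. These functions are bounded and lie in the kernel of $\mathcal L$. Now $w=\phi+H/U$ satisfies (a)–(c) and (4.2).

**Step 5. Uniqueness.** Let $f=0$ and $H=0$.

For $j\ge2$, boundedness at the origin makes $y_j$ a multiple of $y^+$. This multiple is zero by (b) if $j>k-n$, and by (c) otherwise.

For $j\le1$, the conditions at the origin force (4.7). If $j\le k-n$, then $\gamma^{(j)}=0$ by (c). If $j>k-n$, then (b) excludes growth like $e^{\nu_jt}$. So (4.8) holds, and again $\gamma^{(j)}=0$. In both cases $y_j=0$. ∎

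### §4b. Polynomial data

For $k<n$ and polynomial $f$, the solution has a closed form. The next lemma extends the reduction method of [Le, §4].

**Lemma 4.10.** *Let $P=r^{2m}\mathsf h$, where $\mathsf h$ is a homogeneous harmonic polynomial of degree $j$, and $2\le k=2m+j<n$. Put*

$$q_0=\max(0,2-j),\qquad\alpha_q=2(n-2q)(q+j-1),\qquad\beta_q=2q(2q+2j+n-2).$$

*Then $S_k(P,0)=(s\Gamma,\gamma)$, where*

$$\Gamma=n(n-2)\sum_{q=q_0}^m\frac{\beta_{q+1}\cdots\beta_m}{\alpha_q\cdots\alpha_m}\,r^{2q}\mathsf h,\qquad\gamma=-\frac{\beta_{q_0}\cdots\beta_m}{\alpha_{q_0}\cdots\alpha_m}\,r^{2q_0-2}\mathsf h. \tag{4.11}$$

*Empty sums are $0$ and empty products are $1$.*

*Proof.* The right side of (3.3) sends $r^{2q}\mathsf h$ to $-\alpha_qr^{2q}\mathsf h+\beta_qr^{2q-2}\mathsf h$. Here $\alpha_q>0$ for $q_0\le q\le m$. The sum telescopes to give $\mathcal L(s\Gamma)+\gamma+P=0$.

If $j\ge2$, then $\gamma=0$ because $\beta_0=0$. If $j\le1$, then $\gamma\in E$. Every term of $\Gamma$ has degree between $2$ and $k$, so (a) and (b) hold. Condition (c) is empty. ∎

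By linearity, this defines $\Gamma[P]$ and $\gamma[P]$ for every homogeneous polynomial $P$ of degree $2\le k<n$. Only the modes $j\le1$ contribute to $\gamma[P]$. Thus $\gamma[P]$ is a negative multiple of $(\Delta^{k/2}P)\,r^2$ for even $k$, and of $\Delta^{(k-1)/2}P$ for odd $k$.

### §4c. The recursion

Use a formal variable $\epsilon$, and write $\mathbf f=\sum_{k\ge2}\epsilon^kf_k$. Let $\mathcal N_k$ be the coefficient of $\epsilon^k$ in $\mathcal N(\boldsymbol\kappa+\boldsymbol\gamma,\mathbf w)$. Since $\mathcal N$ has no constant or linear part, $\mathcal N_k$ involves only terms of index at most $k-2$. With $H_j=0$ for $j<0$, define

$$(w_k,\gamma_k)=S_k\big(\kappa_k+\mathcal N_k,\ H_{k+2-n}\big),\qquad\phi_k=w_k-H_{k+2-n}/U. \tag{4.12}$$

Each $S_k$ is linear and depends only on $n$ and $k$. Induction therefore proves part (iii) of the Main Theorem.

By uniqueness, $S_k$ commutes with $Y\mapsto-Y$. So when $h=0$ and $k<N$, both $w_k$ and $\gamma_k$ have parity $(-1)^k$. This is the vanishing stated before (1.17).

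For $k\le n-1$, the term $\mathcal N_k$ does not involve $h$. Hence (4.8) and (4.9) give

$$\gamma_k=\gamma_k^0\ \ (k<n-2),\qquad\gamma_{n-2}=\gamma^0_{n-2}+\sigma_0H_0\,r^2,\qquad\gamma_{n-1}=\gamma^0_{n-1}+\sigma_1H_1, \tag{4.13}$$

where

$$\sigma_0=-\frac{p\int zU^p}{\int zr^2U^{p+1}}<0,\qquad\sigma_1=-\frac{p\int sY_1^2U^p}{\int sY_1^2U^{p+1}}<0.$$

*Verification of (1.17).* Let $h=0$. The formulas for $c_2$ and $b_3$ follow from Lemma 4.10. The lemma also gives $\kappa_2+\gamma_2=Q$ and $w_2=a\,sQ$, where $Q=\frac12Y\cdot\mathring D^2\kappa(0)Y$. Therefore

$$\mathcal N_4=pQw_2+\tfrac{p(p-1)}2w_2^2=\tfrac{n+2}2\,Q^2(s+s^2).$$

The spherical mean of $Q^2$ is $r^4|\mathring D^2\kappa|^2/(2n(n+2))$. So the spherical mean of $\mathcal N_4$ is

$$\frac{|\mathring D^2\kappa|^2}{4n}\,(r^2-r^2s^2).$$

The function $r^2s^2$ is invariant under inversion, so it contributes nothing to (4.8). Thus $\mathcal N_4$ contributes $-|\mathring D^2\kappa|^2/(4n)$ to $c_4$.

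The spherical mean of $\kappa_4$ is $r^4\Delta^2\kappa/(8n(n+2))$. By (4.11) it contributes $-\Delta^2\kappa/(4n(n-4))$. This proves (1.17).

### §4d. Convergence

For $\rho>0$, put

$$\|\mathbf f\|=\sum_{k\ge2}\rho^k\|f_k\|_k,\qquad\|h\|=\sum_{j\ge0}\rho^{n-2+j}|H_j|_*=\rho^{n-2}|h(\rho\,\cdot)|_*.$$

By §3b, the series with $\|\mathbf f\|<\infty$ form a Banach algebra.

**Proposition 4.14.** *There is $\delta=\delta(n)>0$ such that, if $\|\boldsymbol\kappa\|\le\delta$ and $\|h\|\le\delta$, then*

$$\sum_{k\ge2}\rho^k\big(\|w_k\|_k+[\phi_k]_k+|\gamma_k|\big)\le\tfrac12. \tag{4.15}$$

*If $h'$ is a second such function, with the same $\boldsymbol\kappa$, then*

$$\sum_{k\ge2}\rho^k\big([\phi_k-\phi_k']_k+|\gamma_k-\gamma_k'|\big)\le C\|h-h'\|. \tag{4.16}$$

*For $0<\lambda\le\rho$ and $|Y|\le\rho/\lambda$, put*

$$W=U\Big(1+\sum_{k\ge2}\lambda^kw_k\Big),\qquad\tilde\kappa=1+\sum_{k\ge2}\lambda^k(\kappa_k+\gamma_k).$$

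*Then*

$$\Delta W+n(n-2)\tilde\kappa W^p=0,\qquad W(0)=1,\qquad\nabla W(0)=0, \tag{4.17}$$

$$|W/U-1|\le\tfrac12\big(\lambda\langle Y\rangle/\rho\big)^2,\qquad|\tilde\kappa-1|\le\big(\lambda\langle Y\rangle/\rho\big)^2. \tag{4.18}$$

*Moreover, $W$ equals the right side of (1.9), with $h$ in place of $h_i$, and (1.10) holds.*

*Proof.* By (4.2), applying $S_k$ term by term defines a linear map $S$ of norm at most $C_0$. Define $(1+\mathbf w)^p$ by the binomial series. On a ball of radius $\tau\le\frac12$, the map $\mathcal N$ is bounded by $C\tau^2$ and has Lipschitz constant at most $C\tau$.

For small $\delta$, the map

$$(\mathbf w,\boldsymbol\gamma)\longmapsto S\big(\boldsymbol\kappa+\mathcal N(\boldsymbol\kappa+\boldsymbol\gamma,\mathbf w),\ h\big)$$

therefore sends the ball $\|\mathbf w\|+\|\boldsymbol\gamma\|\le3C_0\delta$ into itself, with Lipschitz constant at most $\frac12$. Its fixed point satisfies (4.12), so it is the series defined there. The fixed point is Lipschitz in $h$. One more application of (4.2) gives (4.15) and (4.16), if $\delta$ is small enough.

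In the stated range we have $\lambda\langle Y\rangle\le\rho$. Hence setting $\epsilon=\lambda$ is a continuous algebra homomorphism, and

$$\Big|\sum_{k\ge2}\lambda^kf_k(Y)\Big|\le\big(\lambda\langle Y\rangle/\rho\big)^2\|\mathbf f\|.$$

This gives (4.18). Summing the equations for the $w_k$ and using (3.2) gives the equation in (4.17). By interior estimates, the series converges locally in $C^1$. This gives the conditions at $0$.

Finally, $\sum_k\lambda^kH_{k+2-n}(Y)=\lambda^{n-2}h(\lambda Y)$, and

$$U\sum_{k\ge M}\lambda^k|\phi_k|\le\langle Y\rangle^{-n}\Lambda(Y)\,\big(\lambda\langle Y\rangle/\rho\big)^M\sum_{k\ge M}\rho^k[\phi_k]_k.$$

This is (1.10). ∎

## §5. Matching the harmonic term

Return to the sequence $V_i$. By (3.5) and Lemma 2.4, every sufficiently small $\rho$ has the following properties:

- (1.7) holds for $\lambda|Y|\le\rho$;
- $\|\boldsymbol\kappa\|\le\delta$;
- $|\psi_{i,\rho}|_*\le\delta/2$ for $i\gg1$.

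Fix such a $\rho$, and put $R=\rho/\lambda_i$.

**Lemma 5.1.** *For $i\gg1$ there is a unique $h_i$ with $\|h_i\|\le\delta$ such that the corresponding function $W_i$ equals $V_i$ on $|Y|=R$. It satisfies (1.12).*

*Proof.* The map $h\mapsto g=\rho^{n-2}h(\rho\,\cdot)$ is an isometry onto $\mathfrak A$. On $|Y|=R$,

$$\frac WU-1=(1+R^{-2})^a\,g+\Phi(g),\qquad\Phi(g)=\sum_{k\ge2}\lambda_i^k\phi_k(R\,\cdot).$$

By (4.15) and (4.16), on the ball $|g|_*\le\delta$ both the norm and the Lipschitz constant of $\Phi$ are at most $CR^{-2}\Lambda(R)$. This quantity tends to $0$. So for $i\gg1$, the map

$$g\longmapsto(1+R^{-2})^{-a}\big(\psi_{i,\rho}-\Phi(g)\big)$$

is a contraction of that ball. Its fixed point gives $h_i$. It satisfies $g=\psi_{i,\rho}+O(R^{-2}\Lambda(R))$, which is (1.12). ∎

## §6. Second order blow-up argument and the proof of Main Theorem 1.8

By (1.7), we have $\kappa(\lambda_iY)=\tilde\kappa+e_i$, where

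$$e_i=\lambda_i\kappa_1-\sum_{k\ge2}\lambda_i^k\gamma_k\in E. \tag{6.1}$$

Put $D_i=V_i-W_i$. It remains to show that $D_i=0$ and $e_i=0$ for $i\gg1$.

By (2.3), (4.17) and Lemma 5.1,

$$\Delta D_i+\mathsf c_iD_i+n(n-2)\,e_iW_i^p=0\quad\text{in }B(0,R), \tag{6.2}$$

with $D_i=0$ on the boundary, $D_i(0)=0$ and $\nabla D_i(0)=0$. Here

$$\mathsf c_i=n(n+2)\,\kappa(\lambda_iY)\int_0^1\big(\tau V_i+(1-\tau)W_i\big)^{p-1}d\tau.$$

By (2.3), Lemma 2.4 and (4.18), both $V_i$ and $W_i$ are at most $CU$ and converge locally uniformly to $U$. Hence $|\mathsf c_i|\le C\langle Y\rangle^{-4}$, and $\mathsf c_i\to n(n+2)U^{p-1}$ locally uniformly.

Suppose that $m_i:=\sup|D_i|+|e_i|>0$ along a subsequence. Put $\hat D_i=D_i/m_i$ and $\hat e_i=e_i/m_i$. Since $n\ge4$, equation (6.2) gives

$$|\Delta\hat D_i|\le C\langle Y\rangle^{-4}+C\langle Y\rangle^{-n}\le Cs^{3/2}.$$

On the other hand,

$$-\Delta s^{1/2}=\big(n+(n-3)r^2\big)s^{5/2}\ge s^{3/2}.$$

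The maximum principle yields

$$|\hat D_i|\le C\langle Y\rangle^{-1}\quad\text{in }B(0,R). \tag{6.3}$$

Along a further subsequence, $\hat D_i\to D$ in $C^1_{\rm loc}(\mathbb R^n)$ and $\hat e_i\to e\in E$. The pair $(D,e)$ is not zero. Indeed, if $e=0$, then $\sup|\hat D_i|\to1$, and by (6.3) this supremum is attained in a fixed ball.

The function $w=D/U$ satisfies

$$\mathcal Lw+e=0,\qquad w(0)=0,\qquad\nabla w(0)=0,\qquad w=O(\langle Y\rangle^{n-3}).$$

Apply the uniqueness in Proposition 4.1 with $k=n-1$, for which (c) is empty. It gives $(w,e)=(0,0)$, a contradiction.

Thus $V_i=W_i$ and $e_i=0$ for $i\gg1$. Parts (i) and (ii) now follow from Proposition 4.14. Part (iii) was proved in §4c, and part (iv) in Lemma 5.1. ∎

## §7. Balance and flexibility

### §7a. Proof of Corollary 1.13

Apply the Main Theorem at each blow-up point, with $N=n$ and a common small $\rho$. By (4.18), $v_i$ is comparable to $(\lambda_i^q)^a$ on $\partial B(\xi_i^q,\rho)$.

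Away from the blow-up points, $u_i$ is bounded, so the Harnack inequality applies on the sphere with small balls removed. It shows that all $\lambda_i^q$ are comparable to $\lambda=\lambda_i$. It also gives $v_i\le C\lambda^a\langle y\rangle^{2-n}$ outside the balls $B(\xi_i^q,\rho)$.

Put $\Psi=v_i-\sum_qA_i^q$. Outside these balls,

$$|\Delta\Psi|\le C\lambda^{\frac{n+2}2}\langle y\rangle^{-n-2}.$$

Inside the $q$-th ball, (4.18) gives

$$|\Delta\Psi|\le C\lambda^{\frac{n+2}2}\big(\lambda^2+|y-\xi_i^q|^2\big)^{-n/2}.$$

Since $\Psi$ vanishes at infinity, it is the Newtonian potential of $-\Delta\Psi$. Hence $\Psi=O(\lambda^{\frac{n+2}2}|\log\lambda|)$ on $\partial B(\xi_i,\rho)$. By (1.12) and the maximum principle,

$$h_i-h_i^*=O(\lambda^2|\log\lambda|)\quad\text{in }B(0,\rho).$$

Now take $M=n$ in (1.10). Among $\phi_2,\dots,\phi_{n-1}$, only the last two depend on $h$. They are affine in $H_0$ and $H_1$, respectively. By (4.2), replacing $h_i$ by $h_i^*$ changes the truncated expansion of $V_i$ by $O(\lambda^n|\log\lambda|)$.

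Multiply by $v_i(\xi_i)=K(\xi_i)^{-a/2}\lambda^{-a}$. The harmonic term becomes $\sum_{q\ge1}A_i^q+O(\lambda^{\frac{n+2}2})$, and (1.14) follows. ∎

### §7b. Recovering (1.16)

Let $K=1+P_\ell+O(|y|^{\ell+1})$, with $2\le\ell\le n-2$ and $|\xi_i|=o(\lambda_i)$. Then $\kappa_m=o(\lambda^{\ell-m})$ for $m<\ell$, and $\kappa_\ell\to P_\ell$.

Consider $\lambda^k\phi_k$ and $\lambda^k\gamma_k$ for $k\le\ell$. Every monomial containing some $\kappa_m$ with $m<\ell$ has coefficient $o(\lambda^\ell)$. The remaining monomials are linear in $\kappa_\ell$ or, when $\ell=n-2$, in $H_0$. Dividing (1.11) by $\lambda^\ell$, we obtain

$$\gamma[P_\ell]=0\quad(\ell<n-2),\qquad\gamma[P_\ell]+\sigma_0h_i(0)\,r^2\to0\quad(\ell=n-2). \tag{7.1}$$

For odd $\ell$, the polynomial $\gamma[P_\ell]$ is linear. So (7.1) forces $\Delta^{\lfloor\ell/2\rfloor}P_\ell\equiv0$.

Now take the global setting of [Le]. By (1.12), the Harnack inequality and Bôcher's theorem, every subsequential limit of $h_i$ is a nonnegative combination of the functions $|x-y^q|^{2-n}$, where the $y^q$ are the other blow-up points. Thus $h_i(0)\to0$ implies $h_i\to0$.

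If $\ell=n-2$, the assumptions of [Le] therefore give $h_i\to0$: either there is no other blow-up point, or $\gamma[P_\ell]=0$. So in every case covered there, the harmonic term is $o(\lambda^\ell)$. Taking $M=\ell+1$ in (1.10) gives (1.16) with $\Gamma=\Gamma[P_\ell]$. The scale used in [Le] differs from ours by a factor $1+o(\lambda^\ell)$, which does not affect the estimate.

Finally, suppose that $\ell=n-2$ and there are several blow-up points, all simple. By §7a, $h_i(0)$ stays above a positive constant. Then (7.1) forces $\ell$ to be even and $\Delta^{\ell/2}P_\ell<0$. This case is excluded in [Le] and is covered by (1.14).

### §7c. Proof of Theorem 1.19

Take $N=n$. Given $(\lambda,\xi)$ and data as in Proposition 4.14, define $e$ by (6.1), and write $e=c|Y|^2+b\cdot Y$. Identify $H_1$ with its gradient. By (4.13) and (4.15),

$$\begin{aligned}-\lambda^{2-n}c&=\lambda^{2-n}\mathcal B_0+c_{n-2}(\xi)+\sigma_0H_0+O(\lambda\rho^{1-n}),\\-\lambda^{1-n}b&=-\lambda^{2-n}\mathcal B_1+b_{n-1}(\xi)+\sigma_1H_1+O(\lambda\rho^{-n}).\end{aligned} \tag{7.2}$$

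The error terms are uniform in $h$. By (4.16), they are continuous in $h$.

*Necessity.* For a simple blow-up, $e_i=0$, and $H_0$ and $H_1$ are bounded. So (7.2) gives (1.20).

*Sufficiency.* Assume (1.20), and look for $h=H_0+H_1$. By (7.2), the equation $e_i=0$ takes the form

$$(H_0,H_1)=\mathbf a_i+\mathbf r_i(H_0,H_1)\quad\text{in }\mathbb R^{n+1}.$$

Here $\mathbf r_i$ comes from the error terms, and $|\mathbf a_i|\le L$ with $L$ independent of $i$ and $\rho$.

Choose $\rho$ so small that (1.7) holds for $\lambda|Y|\le\rho$, that $\|\boldsymbol\kappa\|\le\delta$, and that $\|h\|\le\delta$ whenever $|(H_0,H_1)|\le L+1$. On this closed ball of $\mathbb R^{n+1}$, the map $\mathbf r_i$ is continuous, and $|\mathbf r_i|\le1$ for $i\gg1$. Brouwer's fixed point theorem gives a solution.

For this $h$ we have $\tilde\kappa=\kappa(\lambda_iY)$. By (4.17),

$$v_i(y)=K(\xi_i)^{-a/2}\lambda_i^{-a}\,W\Big(\frac{y-\xi_i}{\lambda_i}\Big)$$

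solves (1.2) in $B(\xi_i,\rho)$ and has parameters $(\lambda_i,\xi_i)$. By (4.18), it lies between $\frac12$ and $\frac32$ times $K(\xi_i)^{-a/2}A_{\lambda_i,\xi_i}$. So (1.4) holds, together with the matching lower bound. ∎

### §7d. Proof of Corollary 1.21

By parity, $\mathcal B_0$ and $\mathcal B_1$ are smooth functions of $(\tau,\xi)$, where $\tau=\lambda^2$. The matrix $\partial_\xi\mathcal B_1(0,0)=D^2K(0)/K(0)$ is invertible. So the zero set of $\mathcal B_1$ near $(0,0)$ is a smooth curve $\xi=\Xi(\tau)$, and $|\mathcal B_1|$ is comparable to $|\xi-\Xi(\tau)|$. Thus (1.20) is equivalent to

$$\xi_i=\Xi(\tau_i)+O(\lambda_i^{n-2}),\qquad\mathcal B_0\big(\tau_i,\Xi(\tau_i)\big)=O\big(\tau_i^{(n-2)/2}\big).$$

Let $I_q$ be the Taylor coefficient of $\tau^q$ in $\mathcal B_0(\tau,\Xi(\tau))$. The second condition holds along a sequence $\tau_i\to0^+$ if and only if $I_q=0$ whenever $2q\le n-3$. The first can always be met by taking $\xi_i=\Xi(\tau_i)$. Theorem 1.19 now gives the criterion.

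By induction, the coefficient of $\tau^u$ in $\Xi$ involves derivatives of $K$ of order at most $2u+1$. Hence derivatives of order $2q$ enter $I_q$ only through $\gamma[\kappa_{2q}]$. By §4b, this contributes a nonzero multiple of $\Delta^qK(0)/K(0)$.

Finally, (1.17) gives $I_1=-\Delta K(0)/(2nK(0))$ and

$$\Xi(\tau)=-\frac{\tau}{2(n-2)}(D^2K)^{-1}\nabla\Delta K\,\Big|_0+O(\tau^2).$$

If $n\ge7$ and $I_1=0$, then $I_2=c_4(0)+\nabla c_2(0)\cdot\Xi'(0)$. This equals $-1/(4nK(0))$ times the left side of (1.22). ∎
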